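\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\CC}{\mathbb C}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{A short proof of the $\dbar$-estimates on products of Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega$ be a bounded planar domain with Lipschitz boundary. We give a short proof of the theorem of Li, Long and Luo that $\dbar u=f$ on $\Omega^n$ is solved by a linear integral operator with $L^p$ bounds independent of $p$. The operator is a telescoping series of products of one-variable operators, and the proof covers all $1\le p\le\infty$ at once.
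\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a bounded domain in $\CC$. We consider the Cauchy--Riemann equation
\begin{equation}\label{eq}
\dbar u=f
\end{equation}
on $\Omega^n$, where $f=\sum_{j=1}^n f_j\,d\bar z_j$ is $\dbar$-closed in the sense of distributions. Put $\|f\|_{L^p_{(0,1)}(\Omega^n)}=\max_j\|f_j\|_{L^p(\Omega^n)}$. A problem going back to Kerzman \cite{Ker} asks whether bounded data always admit a solution with
\begin{equation}\label{sup}
\|u\|_{L^\infty(\Omega^n)}\le C\|f\|_{L^\infty_{(0,1)}(\Omega^n)}.
\end{equation}
Henkin \cite{Hen} obtained \eqref{sup} on the bidisc for data that are $C^1$ up to the boundary. Solution operators built from iterated Cauchy transforms were studied by Chen and McNeal \cite{CM} and by Fassina and Pan \cite{FP}. Dong, Pan and Zhang \cite{DPZ} proved \eqref{sup} for the canonical solution when $\partial\Omega$ is $C^2$ and $f$ is continuous up to the boundary. The continuity assumption was removed by Yuan \cite{Yuan} for $C^2$ boundaries and, independently, by Li \cite{Li} for $C^{1,\alpha}$ boundaries.

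Li, Long and Luo \cite{LLL} passed to Lipschitz boundaries, with a non-canonical solution and $1<p\le\infty$. Their proof estimates a family of kernels and their derivatives by induction on $n$, distributes the singularities among the variables by a system of exponents, applies Schur's test, and finally approximates $f$ by smooth closed forms.\footnote{For small $p$ the Schur test step needs repair. Lemma 3.3(iii) of \cite{LLL} asserts that the kernel $\delta(w)^{-\beta}|z-w|^{-\alpha}$, where $\delta$ is the distance to $\partial\Omega$, is bounded on $L^p(\Omega)$ for all $p>1$. But the integral diverges on $\delta^{\beta-1}$, which belongs to $L^p$ for $p<1/(1-\beta)$. No result of \cite{LLL} is used here.} Yao and Zhang \cite{YZ} later proved Sobolev estimates on such products by a formula of Nijenhuis and Woolf \cite{NW}. Their method needs a bounded projection onto the holomorphic functions of each factor. It is restricted to $1<p<\infty$ and does not give \eqref{sup}. This leaves a question of method.

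\medskip
\noindent{\bf Question.} {\it Is there one elementary argument that gives both \eqref{sup} and the $L^p$ estimates for Lipschitz $\Omega$?}
\medskip

We give such an argument. Write $\delta(z)=\dist(z,\partial\Omega)$ and $r=\|\delta\|_{L^\infty(\Omega)}$. As usual, Lipschitz boundary means that $\Omega$ is locally the region on one side of a Lipschitz graph. We use only the resulting exterior cone condition: there are $0<\kappa\le1$ and $h>0$ such that each $b\in\partial\Omega$ has a unit vector $v$ with
\begin{equation}\label{cone}
\dist(b+sv,\Omega)\ge\kappa s,\qquad 0<s\le h.
\end{equation}

\begin{theorem}\label{main}
Let $\Omega\subset\CC$ be a bounded domain with Lipschitz boundary. There are linear integral operators $T_1,\dots,T_n$ such that, for every $1\le p\le\infty$ and every $\dbar$-closed $f\in L^p_{(0,1)}(\Omega^n)$, the function
$$
T[f]=\sum_{j=1}^nT_j[f_j]
$$
solves \eqref{eq} and satisfies
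\begin{equation}\label{est}
\|T[f]\|_{L^p(\Omega^n)}\le(nC_\Omega)^n\|f\|_{L^p_{(0,1)}(\Omega^n)}.
\end{equation}
The constant $C_\Omega$ depends only on $\|\delta\|_\infty$ and on the constants in \eqref{cone}.
\end{theorem}

This is Theorem 1.1 of \cite{LLL}, with $p=1$ added. In that paper $C_\Omega$ is said to depend only on $\|\delta\|_\infty+\|\delta\|_{\rm Lip}$, although $\delta$ has Lipschitz constant $1$ on every domain. We show that this dependence holds for simply connected $\Omega$ and is false in general. The one further quantity needed is the diameter of the smallest hole of $\Omega$.

The idea of the proof is to do without a bounded projection. We solve the one-variable equation separately on each layer $\delta\approx2^{-m}$, by an operator $K_m$ of norm $O(2^{-m})$. The projection is replaced by operators $A_m$ of norm $O(m)$. A telescoping sum of products of these operators solves \eqref{eq}, and it converges because $\sum m^{n-1}2^{-m}<\infty$.

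The ingredients have familiar sources. Localizing the Cauchy transform and correcting the pieces by holomorphic functions goes back to Vitushkin \cite{Vit}. For Cauchy kernels with holomorphic weights, see Berndtsson and Andersson \cite{BA} and Ortega-Cerd\`a \cite{OC}. The algebra in Section 3 is the usual product of homotopies, as in \cite{NW,YZ}. What we add is its use between consecutive scales.

Section 2 constructs the operators in one variable, and Section 3 gives the solution formula on $\Omega^n$. Theorem \ref{main} is proved in Section 4. Section 5, which that proof does not use, examines the constant $C_\Omega$.

\section{Integral Operators in One Variable}

In this section $\dbar=\partial/\partial\bar z$. The regularity of $\partial\Omega$ enters only through the following lemma.

\begin{lemma}\label{weight}
There is $M\ge1$ such that for each $c\in\Omega$ some holomorphic function $F$ on $\Omega$ satisfies
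\begin{equation}\label{F}
M^{-1}\le\frac{|F(z)|}{|z-c|+\delta(c)}\le M,\qquad z\in\Omega.
\end{equation}
\end{lemma}

\begin{proof}
Let $b\in\partial\Omega$ be a point nearest to $c$, and take $v$ from \eqref{cone}. Put $a=b+\min\{\delta(c),h\}v$ and $F(z)=z-a$. Then $|a-c|\le2\delta(c)$, and $|z-a|\ge\epsilon\delta(c)$ on $\Omega$, where $\epsilon=\kappa\min\{1,h/r\}$. Hence $|z-a|\le|z-c|+2\delta(c)$ and
$$
|z-c|+\delta(c)\le|z-a|+3\delta(c)\le(4/\epsilon)|z-a|.
$$
So we may take $M=4/\epsilon$.
\end{proof}

We use Whitney's partition of unity \cite[Chapter VI, \S1]{St}, which exists on any open proper subset of $\CC$. Let $c_\nu$ be the centers of the Whitney squares of $\Omega$, and put $\delta_\nu=\delta(c_\nu)$. There is a locally finite family of nonnegative functions $\varphi_\nu\in C_0^\infty(D(c_\nu,\delta_\nu))$ such that, on $\Omega$,
\begin{equation}\label{whitney}
\sum_\nu\varphi_\nu=1,\qquad\sum_\nu\delta_\nu|\dbar\varphi_\nu|\le C_0,
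\end{equation}
where $C_0\ge1$ is an absolute constant. For $m\ge0$ put
$$
t_m=2^{-m}r,\qquad I_m=\{\nu:t_{m+1}<\delta_\nu\le t_m\},\qquad\chi_m=\sum_{\delta_\nu>t_m}\varphi_\nu.
$$
Each $I_m$ is finite because $\Omega$ is bounded. Also $\chi_0=0$, $0\le\chi_m\le1$, and $\chi_m=1$ on any given compact subset of $\Omega$ when $m$ is large.

Let $F_\nu$ be the function of Lemma \ref{weight} for $c=c_\nu$. For $g$ with compact support in $\Omega$, set
$$
H_\nu[g](z)=\frac1\pi\int_\Omega\frac{F_\nu(w)^2}{F_\nu(z)^2}\,\frac{g(w)}{z-w}\,dA(w),\qquad z\in\Omega.
$$
Since $1/(\pi z)$ is a fundamental solution of $\dbar$, and $F_\nu$ is holomorphic without zeros,
\begin{equation}\label{H}
\dbar H_\nu[g]=g=H_\nu[\dbar g],\qquad g\in C_0^\infty(\Omega).
\end{equation}
Define
$$
K_m[g]=\sum_{\nu\in I_m}H_\nu[\varphi_\nu g],\qquad L_m[g]=\sum_{\nu\in I_m}H_\nu[g\,\dbar\varphi_\nu],
$$
and
$$
A_m=(1-\chi_m)+L_0+\dots+L_{m-1}.
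$$
Here a function stands for multiplication by that function. In particular $A_0$ is the identity.

\begin{proposition}\label{ident}
As operators on $C^\infty(\Omega)$,
\begin{align}
\dbar K_m&=\chi_{m+1}-\chi_m,\label{a}\\
K_m\dbar&=A_m-A_{m+1},\label{b}\\
\dbar A_m&=(1-\chi_m)\dbar.\label{c}
\end{align}
\end{proposition}

\begin{proof}
We have $\sum_{\nu\in I_m}\varphi_\nu=\chi_{m+1}-\chi_m$, so \eqref{H} gives \eqref{a}. Apply $H_\nu$ to $\varphi_\nu\dbar g=\dbar(\varphi_\nu g)-g\,\dbar\varphi_\nu$ and sum over $I_m$. By \eqref{H} this gives $K_m\dbar=\chi_{m+1}-\chi_m-L_m$, which is \eqref{b}. Finally, \eqref{H} gives $\dbar(L_0+\dots+L_{m-1})[g]=g\,\dbar\chi_m$, and \eqref{c} follows.
\end{proof}

\begin{proposition}\label{bounds}
Let $C_1=144C_0M^4$. For $1\le p\le\infty$, the operator norms on $L^p(\Omega)$ satisfy
\begin{equation}\label{norms}
\|K_m\|\le C_1r2^{-m},\qquad\|A_m\|\le1+C_1m.
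\end{equation}
The same bounds hold when all kernels are replaced by their absolute values.
\end{proposition}

\begin{proof}
Let $\nu\in I_m$, $w\in D(c_\nu,\delta_\nu)$ and $z\in\Omega$. By \eqref{F},
$$
|F_\nu(w)|\le2Mt_m,\qquad|z-w|+t_m\le|z-c_\nu|+3\delta_\nu\le3M|F_\nu(z)|.
$$
So for these $w$ the kernel of $H_\nu$ is bounded by $E_m(z-w)$, where
$$
E_m(\zeta)=\frac{36M^4t_m^2}{\pi|\zeta|(|\zeta|+t_m)^2},\qquad\int_\CC E_m\,dA=72M^4t_m.
$$
By \eqref{whitney}, the kernel of $K_m$ is bounded by $E_m(z-w)$, and that of $L_m$ by $2C_0t_m^{-1}E_m(z-w)$. Young's inequality gives $\|K_m\|\le72M^4t_m$ and $\|L_m\|\le C_1$. This proves \eqref{norms}.
\end{proof}

\section{Integral Formula on the Product}

Write $\dbar_i=\partial/\partial\bar z_i$. Let $K_m^i$, $A_m^i$ and $\chi_m^i$ be the operators of Section 2 acting in the variable $z_i$ on functions on $\Omega^n$. By Fubini's theorem, they satisfy \eqref{norms} on $L^p(\Omega^n)$, and operators in different variables commute.

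These operators also act on distributions. Indeed, the transpose of $g\mapsto H_\nu[\varphi_\nu g]$ is
$$
\psi\longmapsto\frac{\varphi_\nu(w)F_\nu(w)^2}{\pi}\int_\Omega\frac{\psi(z)F_\nu(z)^{-2}}{z-w}\,dA(z).
$$
Applied in one variable, it maps $C_0^\infty(\Omega^n)$ continuously into itself. The same is true with $\dbar\varphi_\nu$ in place of $\varphi_\nu$. By duality, $K_m^i$ and $A_m^i$ extend to distributions on $\Omega^n$, in agreement with their action on $L^p$. The identities \eqref{a}--\eqref{c} and the commutation of operators in different variables, $\dbar_i$ included, therefore hold on distributions.

Define
\begin{equation}\label{U}
U_{m,j}=A_{m+1}^1\cdots A_{m+1}^{j-1}\,K_m^j\,A_m^{j+1}\cdots A_m^n,\qquad u_N=\sum_{m=0}^{N-1}\sum_{j=1}^nU_{m,j}[f_j].
\end{equation}
To see where this formula comes from, suppose that $f=\dbar u$. Then \eqref{b} makes the sum telescope to $u_N=u-A_N^1\cdots A_N^nu$, and by \eqref{c} the last term is holomorphic where all the $\chi_N^i$ equal $1$. The next proof does not assume that such a $u$ exists.

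\begin{proposition}\label{solve}
If $f\in L^p_{(0,1)}(\Omega^n)$ is $\dbar$-closed, then
\begin{equation}\label{error}
\dbar_ku_N=f_k-(1-\chi_N^k)\Big(\prod_{i\ne k}A_N^i\Big)[f_k],\qquad1\le k\le n.
\end{equation}
\end{proposition}

\begin{proof}
Fix $k$. Put $B_m^k=1-\chi_m^k$, and $B_m^i=A_m^i$ for $i\ne k$. We claim that
\begin{equation}\label{step}
\dbar_kU_{m,j}[f_j]=B_{m+1}^1\cdots B_{m+1}^{j-1}\,(B_m^j-B_{m+1}^j)\,B_m^{j+1}\cdots B_m^n[f_k].
\end{equation}
For $j=k$ this is \eqref{a}. For $j\ne k$, use \eqref{c} to move $\dbar_k$ onto $f_j$; this changes the factor $A^k$ into $B^k$. Since $f$ is closed, \eqref{b} gives
$$
K_m^j\dbar_kf_j=K_m^j\dbar_jf_k=(B_m^j-B_{m+1}^j)f_k,
$$
and \eqref{step} follows.

Let $R_m=B_m^1\cdots B_m^n$. The sum of \eqref{step} over $j$ telescopes to $(R_m-R_{m+1})[f_k]$. The sum over $m<N$ then telescopes to $(R_0-R_N)[f_k]$. As $R_0$ is the identity, this is \eqref{error}.
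\end{proof}

\section{The Proof of Theorem 1.1}

By \eqref{norms}, each of the $n-1$ factors $A$ in $U_{m,j}$ has norm at most $2C_1(m+1)$ on $L^p(\Omega^n)$. Moreover,
$$
\sum_{m=0}^\infty\frac{(m+1)^{n-1}}{2^m}\le(n-1)!\sum_{m=0}^\infty\binom{m+n-1}{n-1}2^{-m}=(n-1)!\,2^n.
$$
Hence the series $T_j=\sum_{m\ge0}U_{m,j}$ converges in operator norm for every $1\le p\le\infty$, and $\|T_j\|\le(n-1)!\,(4C_1)^nr$. Therefore
\begin{equation}\label{final}
\|T[f]\|_{L^p(\Omega^n)}\le n!\,(4C_1)^n\,r\,\|f\|_{L^p_{(0,1)}(\Omega^n)}.
\end{equation}
This gives \eqref{est} with $C_\Omega=4C_1\max\{1,r\}$.

Let $f$ be $\dbar$-closed. On any relatively compact open subset of $\Omega^n$, the last term of \eqref{error} vanishes for large $N$. Since $u_N\to T[f]$ in $L^p(\Omega^n)$, we obtain $\dbar T[f]=f$.

Finally, each $A_m$ is a multiplication plus an integral operator. Expanding the product in \eqref{U} and summing over $m$ gives
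$$
T_j[g](z)=\sum_{J\ni j}\int_{\Omega^{|J|}}S_{j,J}(z,w_J)\,g(w_J,z_{J^c})\,dv(w_J),
$$
where $J\subset\{1,\dots,n\}$ lists the variables that are integrated. The series for the kernels $S_{j,J}$, and these integrals, converge absolutely almost everywhere by the last sentence of Proposition \ref{bounds}. So $T_j$ is an integral operator of the same form as in \cite[Theorem 3.1]{LLL}. This proves Theorem \ref{main}.\qed

\section{The Dependence of the Constant on the Domain}

The proof above applies to any bounded domain for which the conclusion of Lemma \ref{weight} holds. Let $d\in[0,\infty]$ be the infimum of the diameters of the components of $\CC\setminus\Omega$. A Lipschitz domain has $d\ge h>0$ by \eqref{cone}, and a simply connected domain has $d=\infty$.

\begin{proposition}
If $\Omega$ is a bounded domain with $d>0$, then Lemma \ref{weight} holds with $M=100\max\{1,r/d\}$. So the conclusion of Theorem \ref{main} holds with $C_\Omega$ depending only on $\|\delta\|_\infty$ and $d$, and only on $\|\delta\|_\infty$ if $\Omega$ is simply connected.
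\end{proposition}

\begin{proof}
We use circular projection, as in Beurling's estimate of harmonic measure. Let $b\in\partial\Omega$ be nearest to $c$, let $E$ be the component of $\CC\setminus\Omega$ containing $b$, and put $\ell=\min\{\delta(c),d/3\}$. For $0<s\le\ell$ the set $E$ meets the circle $|\zeta-b|=s$. Let $\zeta(s)=b+se^{i\theta(s)}\in E$ with $\theta(s)\in[0,2\pi]$ least. Since $E$ is closed, $\theta$ is lower semicontinuous, hence measurable.

As $E$ is connected, $(z-\zeta(s))^{-1}-(z-b)^{-1}$ has integral zero over every closed curve in $\Omega$. Its average over $s$ thus has a holomorphic primitive $G$ on $\Omega$. With a suitable additive constant in $G$, the function $F=(z-b)e^G$ satisfies
$$
\log|F(z)|=\frac1\ell\int_0^\ell\log|z-\zeta(s)|\,ds.
$$
Put $x=|z-b|$, so that $|x-s|\le|z-\zeta(s)|\le x+\ell$. The average of $\log|x-s|$ over $(0,\ell)$ is always at least $\log(\ell/(2e))$, and it is at least $\log(x-\ell)$ when $x\ge2\ell$. Hence
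$$
(x+\ell)/(6e)\le|F(z)|\le x+\ell.
$$
Now $x+\ell\le|z-c|+2\delta(c)$ and
$$
|z-c|+\delta(c)\le x+2\delta(c)\le6\max\{1,r/d\}(x+\ell).
$$
Since $36e<100$, this gives \eqref{F}.
\end{proof}

The dependence on the holes cannot be dropped, whatever solution operator is used.

\begin{example}
For an integer $R\ge3$, obtain $\Omega$ from $D(0,R)$ by removing the closed discs of radius $R^{-2}$ centered at the points $\lambda\in\mathbb Z+i\mathbb Z$ with $|\lambda|\le R-1$. There are at most $4R^2$ such discs. The boundary is smooth, and $\|\delta\|_\infty\le2$.

Suppose that $u$ is bounded and $\dbar u=d\bar z_1$ on $\Omega^n$. Then $u-\bar z_1$ is holomorphic. Fix $z_2,\dots,z_n$ and apply Stokes' theorem to $u\,dz_1$ on slightly smaller circular domains. In the limit we get the classical bound (see \cite{GK})
$$
\|u\|_\infty\ge\frac{2\operatorname{area}(\Omega)}{\operatorname{length}(\partial\Omega)}\ge\frac{R^2-1}{R+4},
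$$
which tends to infinity with $R$. A dilation by a factor of at least $1/2$ makes $\|\delta\|_\infty=1$, and the lower bound still tends to infinity. So no constant depending only on $n$ and $\|\delta\|_\infty+\|\delta\|_{\rm Lip}$ can serve in \eqref{sup} for all Lipschitz domains.
\end{example}

\end{document}
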